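# A short construction of the Buium–Miller perfectoid spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buium and Miller use arithmetic jet spaces to attach a perfectoid space to each smooth quasi-projective scheme over $W(k)$. Their construction is functorial for $\delta$-morphisms, and its reduction is the perfect Greenberg transform. We prove this theorem with a leading-term argument and one congruence for $\delta$. The proof uses no total integral closures, prisms, tilting or structure theorems for jet spaces, and it does not need smoothness.

## 1. Statement and previous work

Let $k$ be a perfect field of characteristic $p$ and let $R=W(k)$. A hat denotes $p$-adic completion, and a bar denotes reduction modulo $p$. Exponents $e$ always lie in $\mathbb Z[1/p]$. Put
$$O=R[p^{1/p^\infty}]^\wedge,\qquad \mathbb K=O[1/p],\qquad \mathfrak m=\bigcup_{e>0}p^eO .$$

Let $A$ be an $R$-algebra with a Frobenius lift $\phi$ compatible with that of $R$. Let $\Phi$ be the endomorphism of $(A\otimes_RO)^\wedge$ that extends $\phi$ and fixes every $p^e$. Following [BM], put
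$$C(A)=\Big(\varinjlim_\Phi\,(A\otimes_RO)^\wedge\Big)^\wedge .$$
This is an algebra over $A$ and $O$ through the first term of the direct system. The remaining definitions are recalled in §2.

**Theorem.** *Let $\mathcal S_\delta$ be the category of quasi-projective $R$-schemes and $\delta$-morphisms. Let $\mathcal P_\Phi$ be the category of perfectoid spaces over $\mathbb K$ with a principal cover and a relative Frobenius lift. There is a functor $P^\infty:\mathcal S_\delta\to\mathcal P_\Phi$ with the following properties.*

1. *For $X=\operatorname{Spec}B$, we have $P^\infty(X)=\operatorname{Spa}(C[1/p],C)$, where $C=C(J^\infty B)$, and $C=C[1/p]^\circ$. In general $P^\infty(X)$ is glued from these spaces.*
2. *The reduction of $P^\infty(X)$ modulo $\mathfrak m$ is $\operatorname{Green}(X)_{\rm perf}$, naturally for morphisms of schemes. That is,*
$$\mathrm{mod}\circ P^\infty\circ\mathrm{incl}\;\cong\;\mathrm{perf}\circ\mathrm{Green}.$$
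3. *The relative Frobenius lift is invertible, and $P^\infty$ preserves closed immersions.*

For smooth schemes, $p$ odd and $k$ algebraically closed, this is the main theorem of Buium and Miller [BM, Theorem 1.1], in the detailed form of their Theorem 3.15, Corollary 3.17 and Remark 3.19.

### Known proofs

I know of two routes.

**The proof in [BM].** It carries total integral closedness through adjoining roots of $p$, a union, a completion, a direct limit and a second completion. This takes seven lemmas, one quoted from Bhatt's lecture notes. To start the chain, $J^\infty B$ must be flat with reduced special fibre, which comes from Buium's structure theorem for jets of smooth schemes. The spaces are then glued twice, once for morphisms and once for $\delta$-morphisms. The comparison with the Greenberg transform is quoted from [Bu96, Theorem 2.10]; see [BPS] for a later treatment.

**The prismatic route.** As [BM, Remark 3.16] notes, the affine step is close to the theory of perfect prisms. One can combine three results:

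- the classification of perfect $\delta$-rings [BS22, Corollary 2.31];
- the equivalence between perfect prisms and integral perfectoid rings [BS22, Theorem 3.10];
- the passage from integral perfectoid rings to Tate rings [BMS, Lemma 3.21].

This identifies $C[1/p]^\circ$ with $C$ only up to almost isomorphism, which does not determine the reduction. For example, $D=O\langle x^{1/p^\infty}\rangle$ and $O+\mathfrak mD$ are integral perfectoid rings with the same generic fibre, but their reductions are $k[x^{1/p^\infty}]$ and $k$. So this route still needs the equality $C=C[1/p]^\circ$, as well as the gluing and the Greenberg comparison.

### What is new

Both routes must prove that $C=C[1/p]^\circ$. We read this equality off an explicit formula for $C/pC$. The same formula shows directly that $C[1/p]$ is perfectoid, so neither the chain of lemmas nor the prismatic theory is needed.

The argument applies to every $\delta$-ring. This removes the structure theorem and the smoothness hypothesis, and a single gluing handles all morphisms. We also prove the Greenberg comparison, which is short because only perfect test rings matter.

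The ingredients are elementary and have known sources. The torsion argument is that of [BS22, Lemma 2.28]. The leading-term argument is the classical one for Gauss norms. Lemma 3 is the perfect case of Joyal's coordinates on Witt vectors [Jo]. The contribution is that these suffice, and all three are proved below.

The whole proof is §3. Section 4, which is not used in it, derives Theorems 1.2, 1.5 and 1.6 of [BM] by short arguments.

## 2. Definitions

**Completions.** We use three standard facts. First, $\widehat M/p^n=M/p^n$. Second, completion preserves $p$-torsion-freeness. Third, a map of complete $p$-torsion-free modules is surjective, or bijective, if it is so modulo $p$.

**$\delta$-rings.** A $\delta$-ring is an $R$-algebra $A$ with a map $\delta:A\to A$, compatible with $r\mapsto(\phi(r)-r^p)/p$ on $R$, such that
$$\delta(a+b)=\delta a+\delta b+\frac{a^p+b^p-(a+b)^p}{p},\qquad \delta(ab)=a^p\delta b+b^p\delta a+p\,\delta a\,\delta b .$$
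Then $\phi(a)=a^p+p\,\delta a$ is a Frobenius lift. If $A$ has no $p$-torsion, giving $\delta$ is the same as giving $\phi$. The operator $\delta$ extends uniquely to $A[1/s]^\wedge$, by the quotient rule and continuity.

A *$\delta$-formal scheme* is a $p$-adic formal $R$-scheme whose structure sheaf is a sheaf of $\delta$-rings. A morphism is *equivariant* if it commutes with $\delta$.

**Jets** [Bu95]. For $B=R[x]/(f)$, with $x$ and $f$ finite tuples, put
$$J^\infty B=\big(R[x,x',x'',\dots]/(f,\delta f,\delta^2f,\dots)\big)^\wedge,\qquad \delta x^{(n)}=x^{(n+1)} .$$
This is the universal complete $\delta$-ring receiving a map from $B$. Truncating at order $n$ gives $J^nB$. These rings glue to formal schemes $J^nX$ and $J^\infty X$, affine over $\widehat X$. By the universal property, every $R$-morphism from a $\delta$-formal scheme to $\widehat X$ has a unique equivariant lift to $J^\infty X$.

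A *$\delta$-morphism* $X\to Y$ is a morphism $f:J^nX\to\widehat Y$, identified with its pullbacks to higher $n$. It has an equivariant lift $f_\infty:J^\infty X\to J^\infty Y$. Its composite with a $\delta$-morphism $g$ of order $m$ is defined by composing $g$ with the truncation $J^{n+m}X\to J^mY$ of $f_\infty$.

**The Greenberg transform** [Gr]. The $k$-scheme $\operatorname{Green}(X)$ is affine over $\overline X$. For perfect $k$-algebras $S$, its points are
$$\operatorname{Green}(X)(S)=\varprojlim_n X(W(S)/p^n).$$
This equals $X(W(S))$ when $X$ is affine.

**The category $\mathcal P_\Phi$** [BM, §2]. A Banach $\mathbb K$-algebra $B$ is *perfectoid* if its ring $B^\circ$ of power-bounded elements is bounded and Frobenius is surjective on $B^\circ/p$.

A *principal cover* of a perfectoid space is a cover by affinoid perfectoid spaces $\operatorname{Spa}(B_i,B_i^\circ)$ with the following property. Any other member meets the $i$-th in a rational subset $\operatorname{Spa}(D[1/p],D)$, where $D=B_i^\circ[1/s]^\wedge$ for some $s\in B_i^\circ$.

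A *relative Frobenius lift* is a compatible family of endomorphisms of the $B_i^\circ$ that extend $\Phi$ on $O$ and induce Frobenius modulo $\mathfrak m$. Morphisms in $\mathcal P_\Phi$ commute with these lifts and pull back members of the cover to unions of members. The *reduction modulo $\mathfrak m$* is glued from the schemes $\operatorname{Spec}(B_i^\circ/\mathfrak mB_i^\circ)$.

## 3. Proof of the theorem

### Step 1. The leading term

**Proposition 1.** *Let $A$ be any $\delta$-ring. Put $C=C(A)$ and $S=(A/p)_{\rm perf}$.*

(a) *We have $C/\mathfrak mC=S$, and $\Phi$ is an automorphism of $C$ inducing Frobenius on $S$.*

(b) *The algebra $C[1/p]$ is perfectoid, and $C[1/p]^\circ=C$.*

(c) *If a map of $\delta$-rings $A\to A'$ induces a surjection (respectively a bijection) $S\to S'$, then $C(A)\to C(A')$ is one too.*

(d) *For $s\in A$, we have $C[1/s]^\wedge=C(A[1/s]^\wedge)$.*

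*Proof.* The product rule and $\delta p=1-p^{p-1}$ give
$$\delta(pa)=\phi(a)-p^{p-1}a^p .$$
Thus $pa=0$ implies $\phi(a)=0$. Hence $A_\infty=\varinjlim_\phi A$ has no $p$-torsion.

The ring $\Lambda=\mathbb Z[p^{1/p^\infty}]=\mathbb Z[t^{1/p^\infty}]/(t-p)$ is free over $\mathbb Z$ on the $p^e$ with $0\le e<1$, and $O=(R\otimes_{\mathbb Z}\Lambda)^\wedge$. Modulo each $p^n$, the direct system defining $C$ is therefore $(A\otimes_{\mathbb Z}\Lambda,\ \phi\otimes1)$. So
$$C=(A_\infty\otimes_{\mathbb Z}\Lambda)^\wedge,\qquad \Phi=\phi\otimes 1.$$
It follows that $C$ has no $p$-torsion, that $\Phi$ is bijective, and that
$$C/pC=S[t^{1/p^\infty}]/(t)=\bigoplus_{0\le e<1}S\,t^e,\qquad p^e\mapsto t^e. \tag{1}$$
Part (a) follows. Parts (c) and (d) can be checked modulo $p$, where they follow from (1) and the fact that perfection commutes with localization.

For (b), we claim that every nonzero $x\in C[1/p]$ lies in $p^eC$ for a largest exponent $e$. After scaling by an integer power of $p$, we may assume $x\in C\setminus pC$. The image of $x$ in (1) is then a nonzero finite sum, and its least exponent is the required $e$. Equivalently, $e$ is characterized by
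$$x=p^eu\quad\text{with}\quad u\in C\setminus\mathfrak mC .$$

Put $\|x\|=p^{-e}$. The $O$-modules $p^eC$ form a multiplicative filtration and $C$ is complete, so this is a Banach $\mathbb K$-algebra norm with unit ball $C$.

Since $C/\mathfrak mC=S$ is reduced, $u^n\notin\mathfrak mC$ for all $n$. Hence $\|x^n\|=\|x\|^n$, and $x$ is power-bounded exactly when $x\in C$. Finally, (1) exhibits $C/pC$ as a quotient of a perfect ring, so its Frobenius is surjective. ∎

### Step 2. Gluing

A *principal basis* of a formal scheme is a basis of affine opens in which the intersection of any two members is a principal open in each.

**Proposition 2.** *There is a functor $P$, from $\delta$-formal schemes and equivariant maps to perfectoid spaces, with*
$$P(\operatorname{Spf}A)=\operatorname{Spa}(C(A)[1/p],C(A)).$$
*It preserves closed immersions. A principal basis of $Z$ makes $P(Z)$ an object of $\mathcal P_\Phi$, with invertible $\Phi$ and reduction $\overline Z_{\rm perf}$. For any choice of such bases, every $P(h)$ is a morphism in $\mathcal P_\Phi$ with reduction $\overline h_{\rm perf}$.*

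*Proof.* For $U=\operatorname{Spf}A$, put $C=C(A)$ and define $P(U)$ by the displayed formula. There is a map, natural in $U$,
$$\mathrm{sp}:P(U)\to|U|,\qquad x\mapsto\{a\in A:|a(x)|<1\}.$$

The preimage of a principal open $D(s)$ is the rational subset $\{|s|\ge1\}$. The ring $C$ is integrally closed in $C[1/p]$, being the ring of power-bounded elements. Hence $C[1/s]$ is integrally closed in $C[1/ps]$. By the definition of rational localization [Sch, §2], the rational subset is therefore $\operatorname{Spa}(C'[1/p],C')$ with $C'=C[1/s]^\wedge$. Proposition 1(d) gives
$$\mathrm{sp}^{-1}(D(s))=P(D(s)). \tag{2}$$

Any affine open $V\subset U$ is covered by opens that are principal in both $U$ and $V$, so $\mathrm{sp}^{-1}(V)=P(V)$. Thus the spaces $P(U)$, for affine opens $U\subset Z$, glue to a perfectoid space $P(Z)$ over $|Z|$, just as in the construction of relative Spec.

An equivariant map $h:Z'\to Z$ gives maps $P(U')\to P(U)$ whenever $h(U')\subset U$. These commute with $\Phi$ and with restriction, so they glue functorially. Closed immersions are preserved by Proposition 1(c).

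Now let $U$ run through a principal basis. By (2), the $P(U)$ form a principal cover. Proposition 1(a) supplies the invertible relative Frobenius lift and identifies the reduction, naturally, with $\overline Z_{\rm perf}$. Finally,
$$P(h)^{-1}(P(U))=\mathrm{sp}^{-1}(h^{-1}U)$$
is a union of members of the cover of $P(Z')$, because that cover comes from a basis. ∎

### Step 3. The Greenberg transform

**Lemma 3.** *For a perfect $k$-algebra $S$, the map*
$$\nabla:W(S)\to S^{\mathbb N},\qquad w\mapsto(\delta^nw\bmod p)_{n\ge0},$$
*is bijective.*

*Proof.* For $n\ge1$ and $w,a\in W(S)$, we have $(w+p^na)^p\equiv w^p\pmod{p^{n+1}}$. Hence
$$\delta(w+p^na)\equiv\delta w+p^{n-1}a^p\pmod{p^n}.$$
By iteration, adding $p^na$ to $w$ leaves entries $0,\dots,n-1$ of $\nabla w$ unchanged and adds $\bar a^{p^n}$ to entry $n$. The map $\bar a\mapsto\bar a^{p^n}$ is bijective on $S$. By induction, the first $n$ entries give a bijection $W(S)/p^n\to S^n$. Pass to the limit. ∎

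**Proposition 4.** *For $X$ of finite type over $R$, there is a natural isomorphism $\operatorname{Green}(X)_{\rm perf}\cong(\overline{J^\infty X})_{\rm perf}$.*

*Proof.* Let $X=\operatorname{Spec}B$ with $B=R[x]/(f)$, and let $S$ be a perfect $k$-algebra. Extending a map $B\to W(S)$ equivariantly to $J^\infty B$ and reducing modulo $p$ gives
$$X(W(S))\to\operatorname{Hom}_k(J^\infty B/p,\ S). \tag{3}$$
This map is natural in $X$ and $S$, and it lies over $X(S)$.

By Lemma 3, every map $k[x,x',\dots]\to S$ is evaluation at $\nabla w$ for a unique tuple $w$ in $W(S)$. It sends $\delta^nf$ to $\delta^n(f(w))\bmod p$. So it kills all the $\delta^nf$ exactly when $\nabla(f(w))=0$, that is, when $f(w)=0$. Thus (3) is bijective.

Yoneda's lemma for perfect $k$-algebras proves the affine case. These isomorphisms are natural and lie over $\overline X$, so they glue. ∎

### Conclusion

Let $X$ be quasi-projective. The scheme $\overline{J^\infty X}$ is affine over $\overline X$, so an ample line bundle on $\overline X$ pulls back to an ample line bundle $L$. By ampleness, the affine opens of the form $D(s)$, with $s\in\Gamma(L^m)$ and $m\ge1$, form a basis. For $s'\in\Gamma(L^{m'})$, the intersection $D(s)\cap D(s')$ is the principal open of $D(s)$ defined by $(s')^m/s^{m'}$. Since $J^\infty X$ has the same affine opens as its reduction, this is a principal basis of $J^\infty X$.

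Define
$$P^\infty(X)=P(J^\infty X),\qquad P^\infty(f)=P(f_\infty).$$
Uniqueness of equivariant lifts gives $\mathrm{id}_\infty=\mathrm{id}$ and $(g\circ f)_\infty=g_\infty\circ f_\infty$. By Proposition 2, $P^\infty$ is a functor $\mathcal S_\delta\to\mathcal P_\Phi$. The same proposition, applied to identity maps, shows that other choices of bases give a canonically isomorphic functor.

Property 1 holds by construction and Proposition 1(b). Property 2 follows from Propositions 2 and 4. Property 3 follows from Proposition 2, since a surjection $B\to B'$ induces a surjection $J^\infty B\to J^\infty B'$ by the presentation in §2. ∎

## 4. Three further theorems of Buium and Miller

From now on $p$ is odd and $k$ is algebraically closed. We prove Theorems 1.2, 1.5 and 1.6 of [BM] as stated there. The last two are existence statements. I do not identify the spaces constructed here with those that [BM] cuts out by differential equations. Nor do I revisit their Theorems 1.3 and 1.4 on cocharacters.

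Write $G(X)=\operatorname{Green}(X)_{\rm perf}$. A perfect $k$-scheme $V$ gives a $\delta$-formal scheme $W(V)$, with charts $\operatorname{Spf}W(S)$. Put $V_{\mathbb K}=P(W(V))$.

The universal point $W(G(X))\to\widehat X$ lifts equivariantly to $J^\infty X$. On perfected special fibres, this lift is the isomorphism of Proposition 4. Proposition 1(c) therefore gives a natural isomorphism
$$P^\infty(X)\cong G(X)_{\mathbb K}. \tag{4}$$

A reduced closed subscheme $V\subset G(X)$ is perfect. It thus gives a closed immersion $V_{\mathbb K}\to P^\infty(X)$ in $\mathcal P_\Phi$, with reduction $V$, functorially in the pair $(X,V)$. In particular, if a point $Q\in X(R)=G(X)(k)$ lies in $V$, then $P^\infty(Q)$ factors through $V_{\mathbb K}$.

**Corollary 5** ([BM, Theorem 1.2]). *The endomorphism $P^\infty([p])$ of $P^\infty(\mathbb G_m)$ is a closed immersion but not an isomorphism.*

*Proof.* For perfect $S$, each unit of $W(S)$ is uniquely $[a]\exp\big(p\sum_{i\ge0}p^i[w_i]\big)$, with $a\in S^\times$ and $w_i\in S$. In these coordinates $[p]$ is
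$$(a,w_0,w_1,\dots)\mapsto(a^p,0,w_0,w_1,\dots).$$
This is an isomorphism of $G(\mathbb G_m)$ onto the reduced closed subscheme $\{w_0=0\}\ne G(\mathbb G_m)$. Apply (4) and Proposition 1. ∎

### Tools for the last two results

A universal homeomorphism of perfect schemes is an isomorphism [BS17, Lemma 3.8]. This gives the following criterion.

**Criterion.** *Let $V$ be the perfection of a profinite étale cover of $\overline X$. Let $\theta:V\to G(X)$ be a morphism over $\overline X$ that is injective on geometric points. Then $\theta$ is a closed immersion.*

Indeed, $V$ is integral over $\overline X$ and $G(X)$ is affine over $\overline X$, so $\theta$ is integral. It is thus a universal homeomorphism onto its reduced closed image, which is perfect.

We also use Serre–Tate theory [Ka, Theorem 1.2.1, and Theorem 2.1 with its proof].

- Over rings in which $p$ is nilpotent, lifting an elliptic curve along a nilpotent thickening is equivalent to lifting its $p$-divisible group.
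- Let $E_0$ be ordinary over an algebraically closed field $k'$, and let $\alpha=(\alpha_n)$ generate $T_pE_0(k')$. Together with the Weil pairing, $\alpha$ identifies $E_0[p^\infty]$ with $\mu_{p^\infty}\times\mathbb Q_p/\mathbb Z_p$. Lifts $E$ to $W(k')$ are classified by the Kummer class $q(E,\alpha)\in1+pW(k')$ of $E[p^\infty]$.
- The kernel of reduction on $E(W(k'))$ is then identified with $1+pW(k')$. Under this identification, $q(E,\alpha)=\lim p^n\tilde\alpha_n$ for any lifts $\tilde\alpha_n$.
- We have $q(E,u\alpha)=q(E,\alpha)^{u^2}$ for $u\in\mathbb Z_p^\times$. An isogeny of degree prime to $p$ changes $q$ by an exponent in $\mathbb Z_p^\times$.

An elliptic curve over $R$ is *superordinary* if it is ordinary and $q\not\equiv1\pmod{p^2}$. Note that $1+pR$ is torsion-free, since $p$ is odd.

**Corollary 6** ([BM, Theorem 1.5]). *For a superordinary elliptic curve $E/R$, there is a closed immersion $P^\sharp(E)\to P^\infty(E)$ in $\mathcal P_\Phi$ such that:*

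1. *the reduction of $P^\sharp(E)$ is the perfection of a profinite étale cover of $\overline E$;*
2. *$P^\infty(T)$ factors through $P^\sharp(E)$ for every torsion point $T\in E(R)$;*
3. *$P^\sharp$ is functorial for isogenies of degree prime to $p$ and for translations by torsion points.*

*Proof.* Let $V=\varprojlim_{[p]}\overline E_{\rm perf}$. Multiplication by $p$ is Frobenius followed by the finite étale Verschiebung. So $V$ is the perfection of a profinite étale cover of $\overline E$.

For perfect $S$ and $(x_n)_{n\ge0}\in V(S)$, lift $x_n$ to $\tilde x_n\in E(W(S)/p^{n+1})$. The kernel of reduction to $E(S)$ is a successive extension of $n$ $S$-modules, so it is killed by $p^n$. Hence the points $p^n\tilde x_n$ are independent of the lifts and compatible as $n$ varies. They define a homomorphism $\theta:V\to G(E)$ over $\overline E$, natural in $E$.

On geometric points, the kernel of $\theta$ lies in $T_p\overline E\cong\mathbb Z_p$. There $\theta$ is the injective map $c\mapsto q^c$. By the criterion, $\theta$ is a closed immersion. Put $P^\sharp(E)=V_{\mathbb K}$.

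Suppose $T\in E(R)$ had order $p$. Its reduction would be nonzero, hence equal to $\alpha_1$ for some generator $\alpha$. Then $\theta(\alpha)\equiv pT=0\pmod{p^2}$, contradicting superordinarity. So every torsion point $T$ has order prime to $p$, and $T=\theta\big((p^{-n}\overline T)_n\big)$. The subgroup $\theta(V)$ therefore contains all torsion points and is stable under translation by them. ∎

**Corollary 7** ([BM, Theorem 1.6]). *Let $X$ be the $j$-line over $R$ with $0$, $1728$ and the supersingular locus removed. For a superordinary point $Q\in X(R)$, there is a closed immersion $P^Q(X)\to P^\infty(X)$ in $\mathcal P_\Phi$ such that:*

1. *the reduction of $P^Q(X)$ is the perfection of a profinite étale cover of $\overline X$;*
2. *$P^\infty(Q)$ factors through $P^Q(X)$;*
3. *if $Q'\in X(R)$ is related to $Q$ by an isogeny of degree prime to $p$, then $Q'$ is superordinary and $P^{Q'}(X)=P^Q(X)$.*

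*Proof.* Let $q$ be a Serre–Tate parameter of $Q$. Choose an elliptic curve $\mathcal E/\overline X$ with invariant $j$. Let $I\to\overline X$ be the $\mathbb Z_p^\times$-torsor of generators of its étale Tate module. Let $V$ be the perfection of the profinite étale cover
$$(I\times\mathbb Z_p)/\mathbb Z_p^\times,\qquad u\cdot(\alpha,c)=(u\alpha,u^2c).$$

Take a point $(x,\alpha,c)$ of $I\times\mathbb Z_p$ over a perfect $k$-algebra $S$. The connected–étale sequence of $\mathcal E_x[p^\infty]$ splits uniquely, so $\alpha$ identifies this group with $\mu_{p^\infty}\times\mathbb Q_p/\mathbb Z_p$. The Kummer extension with class $q^c$ lifts it to every $W(S)/p^n$, and hence lifts $\mathcal E_x$. The $j$-invariants of these lifts give a point of $G(X)(S)$.

The resulting morphism $(I\times\mathbb Z_p)_{\rm perf}\to G(X)$ is $\mathbb Z_p^\times$-invariant on geometric points. The schemes involved are reduced, so it is invariant and descends to $\theta:V\to G(X)$.

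Since $j\ne0,1728$, the curves have only the automorphisms $\pm1$. So distinct lifts of a geometric fibre of $\mathcal E$ have distinct $j$-invariants. As $c\mapsto q^c$ is injective, the criterion shows that $\theta$ is a closed immersion. Put $P^Q(X)=V_{\mathbb K}$.

The geometric points of $\theta(V)$ are exactly the curves whose parameter lies in $q^{\mathbb Z_p}$, and they include $Q$. Replacing $q$ by $q^u$ with $u\in\mathbb Z_p^\times$ changes neither this group nor the condition $q\not\equiv1\pmod{p^2}$. This proves the last assertion. ∎

The map in Corollary 6 is the classical lift-and-multiply map used in [Ka]. Lifting a perfect Igusa tower by prescribing its $p$-divisible group, as in Corollary 7, follows an idea in [CS, §4].
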